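\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{times}

\numberwithin{equation}{section}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bC}{{\bf C}}
\newcommand{\be}{{\bf e}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\NS}{{\rm NS}}

\begin{document}
\title[Ball quotients and uniform boundedness]{Automorphic forms on the complex ball and uniform boundedness for $K3$ surfaces and abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
First we show that gradients of theta functions give arbitrarily many holomorphic $1$-forms on the $\ell$-power torsion coverings of any variety with a non-constant period map to certain ball quotients. Next we apply Faltings' theorem. We obtain Coleman's finiteness of endomorphism rings and the uniform boundedness of $\ell$-primary torsion, over a fixed number field and in every dimension, for semistable principally polarized abelian varieties of signature $(n,1)$ over an imaginary quadratic field of odd discriminant. We also obtain Shafarevich's finiteness of N\'eron--Severi lattices and the uniform boundedness of $\ell$-primary Brauer groups for the semistable members of families of $K3$ surfaces with up to six moduli.
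\end{abstract}
\maketitle

\section{Introduction}

Our aim is to apply automorphic forms on the complex ball to the arithmetic of the varieties which the ball parametrizes. Kond\=o \cite{Kon} uniformized the moduli space of 8 points on the line by periods of $K3$ surfaces. Following the work of Allcock and Freitag \cite{AF} on cubic surfaces, he then embedded it in a projective space by forms attached to the Weil representation. Matsumoto and Terasoma \cite{MT} did the same with theta constants. Here we use the gradients of theta functions. They are holomorphic $1$-forms on the ball, so they map a ball quotient to an abelian variety, where rational points can be controlled.

Once the moduli space is known, one wants to know which of its special loci contain points over a given number field. Coleman conjectured that abelian varieties of bounded dimension over number fields of bounded degree have only finitely many geometric endomorphism rings. Shafarevich \cite{Sha} conjectured the same for the N\'eron--Severi lattices of $K3$ surfaces. The torsion subgroups and the transcendental Brauer groups are also expected to be bounded (see \cite{OSZ}, \cite{VA}).

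Fix an imaginary quadratic field $E$ of odd discriminant, an integer $n\geq 2$, a number field $K\supset E$, a finite set $S$ of places of $K$ and a prime $\ell$. Consider the principally polarized abelian varieties $A$ over $K$ which have an action of the integers of $E$ of signature $(n,1)$ and are semistable outside $S$. Their moduli space is a finite union of $n$-dimensional ball quotients, and their places of bad reduction are not restricted. We shall prove that {\it only finitely many rings occur as $\End(A_{\bar K})$, and the order of $A(K)[\ell^\infty]$ is bounded independently of $A$} (Theorem \ref{abelian}). The same theorem bounds cyclic $\ell$-power isogenies. For families of $K3$ surfaces with an automorphism of order 3 and self-dual hermitian lattice, we shall prove that {\it the semistable members over $K$ have finitely many geometric N\'eron--Severi lattices and uniformly bounded $\ell$-primary geometric Brauer invariants} (Theorem \ref{K3}). These families have up to six moduli and include the one attached to cubic surfaces in \cite{DGK}. When a certain finite character is trivial on the monodromy group, the torsion bound for simple fibers needs no hypothesis on reduction. This applies to a family with four moduli over a rational base (Theorem \ref{noreduction}, Example \ref{cubic}).

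The $\ell$-primary torsion was bounded by Manin \cite{Man} for elliptic curves and by Cadoret and Tamagawa \cite{CT} for one-parameter families. For Brauer groups, endomorphism rings and N\'eron--Severi lattices in one-parameter families see \cite{CC} and the appendix of \cite{OSZ}. Varieties of CM type were treated in \cite{OS}. The work closest to ours is that of Dimitrov and Ramakrishnan \cite{DR1}, \cite{DR2}. In \cite{DR2} they bound the level of rational full flags in $A[\ell^r]$ for semistable non-CM $A$, when $n=2$ and $\ell$ is inert in $E$. We follow them in combining irregularity with Faltings' theorem, and in using semistability to remove a finite character. That theta series give $1$-forms on ball quotients goes back to Kazhdan \cite{Ka} and Shimura \cite{Shi}.

In higher dimension the rational points may accumulate on subvarieties about which nothing is known. The new point is a theorem on the growth of irregularity which holds for {\it every} subvariety and every prime (Theorem \ref{irregularity}). We let the characteristic of the theta function vary in a real torus. For real characteristics the gradients are visibly independent (\S \ref{forms}), and the characteristics fixed by the monodromy of the torsion coverings are dense (\S \ref{coverings}). The passage to rational points is made in \S \ref{rational}. We do not obtain uniformity in the degree of $K$, and the family of 8 points itself is not covered (Remark \ref{limits}).

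Number fields are subfields of $\bC$. We put $\be(x)=\exp(2\pi\sqrt{-1}x)$. Hermitian forms are linear in the first variable. For a lattice or a rational vector space, the subscript $\ell$ or $\bR$ means the tensor product with $\bZ_\ell$ or $\bR$. The {\it irregularity} $q(Y)$ of a smooth variety $Y$ is the dimension of the space of holomorphic $1$-forms on a smooth compactification.

\section{A hermitian lattice and the complex ball}

\subsection{}\label{lattice}
Let $E=\bQ(\sqrt{-D})$ have odd discriminant $-D$ and let $\calO$ be its ring of integers. The trace maps $\calO$ onto $\bZ$, and
\begin{equation}\label{parity}
\Tr(\xi)\equiv \Tr(\xi/\sqrt{-D}) \pmod 2 \qquad (\xi\in\calO).
\end{equation}
Let $(L,h)$ be a self-dual hermitian $\calO$-lattice of signature $(n,1)$, with $n\geq 2$. Put $V=L\otimes\bQ$ and let $\Gamma$ be the unitary group of $L$. The alternating form
$$\omega(x,y)=\Tr\bigl(h(x,y)/\sqrt{-D}\bigr)$$
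is unimodular on $L$. By \eqref{parity}, $h(x,x) \bmod 2$ is a quadratic refinement of $\omega \bmod 2$. It is invariant under $\Gamma$.

\subsection{The Hodge bundle}\label{hodge}
Let $\calB$ be the ball of negative lines in $V_\bR\cong\bC^{n+1}$. For $z\in\calB$, let $J_z$ act as $\sqrt{-1}$ on $z^\perp$ and as $-\sqrt{-1}$ on $z$. Then $A_z=(V_\bR,J_z)/L$ is an abelian variety, principally polarized by $\omega$. These form a holomorphic family with Lie algebra $(V_\bR/z)\oplus z^*$. Hence
\begin{equation}\label{bundles}
\begin{split}
&({\rm Lie}\,A_z)^*=(V_\bR/z)^*\oplus z,\qquad T^*_z\calB=(V_\bR/z)^*\otimes z,\\
&\det({\rm Lie}\,A_z)^*=z^{\otimes 2}\otimes\det V_\bR^*.
\end{split}
\end{equation}
These identifications are holomorphic and $\Gamma$-equivariant.

\subsection{Lemma}\label{transvection}
{\it Every $\gamma\in\Gamma$ with $(\gamma-1)^2=0$ lies in the commutator subgroup of $\Gamma$.}

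\begin{proof}
The map $\gamma-1$ is skew-hermitian, so its image is isotropic and lies in a line $Ef$ with $h(f,f)=0$. For $u\in f^\perp$ and $c\in E$ with $c+\bar c=-h(u,u)$, define a unitary map by
$$T(u,c)x=x+h(x,f)u-h(x,u)f+c\,h(x,f)f.$$
Then $\gamma=T(0,c_0)$ for some $c_0$, and
$$T(u,c)T(u',c')=T(u+u',\,c+c'-h(u',u)).$$
Thus the commutator of $T(u,c)$ and $T(u',c')$ is $T(0,\sqrt{-D}\,\omega(u,u'))$.

Write $L\cap Ef=\fa f$ and let $m$ be the norm of $\fa$. By self-duality $h(L,f)=\bar\fa^{-1}$, and hence $c_0\in m\sqrt{-D}\,\bZ$. Put $P=\bar\fa(L\cap f^\perp)$. For $u\in P$ we have $h(u,u)\in m\bZ$. So we can choose $c\in m\calO$, and then $T(u,c)\in\Gamma$. The form $h/m$ is self-dual on $P/(P\cap Ef)$, which has rank $n-1\geq 1$. Therefore $\omega(u,u')=m$ for some $u,u'\in P$, and $\gamma$ is a power of a commutator.
\end{proof}

\section{Automorphic forms}\label{forms}

\subsection{Theta functions}
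Put $g=n+1$. A symplectic basis of $L$ gives a period matrix $\tau=\tau(z)$ and coordinates $u\in\bC^g$ on ${\rm Lie}\,A_z$, both holomorphic in $z$. A vector $a\in V_\bR$ has coordinates $\tau a'+a''$, where $a',a''\in\bR^g$ do not depend on $z$, and $\omega(a,b)=a'\cdot b''-a''\cdot b'$. Choose $\epsilon',\epsilon''\in\frac12\bZ^g$ with
$$h(\lambda,\lambda)\equiv\lambda'\cdot\lambda''+2\epsilon'\cdot\lambda''+2\epsilon''\cdot\lambda' \pmod 2\qquad(\lambda\in L).$$
Write $\tau[x]={}^tx\tau x$. For $a\in V_\bR$ define
\begin{equation}\label{theta}
\vartheta_a(z,u)=\be\Bigl(\frac{a'\cdot a''}{2}\Bigr)\sum_{m\in\bZ^g+\epsilon'}
\be\Bigl(\frac{\tau[m+a']}{2}+(m+a')\cdot u+m\cdot(a''+\epsilon'')\Bigr).
\end{equation}

Fix a basis of $\det V_\bR$. By \eqref{bundles}, $du_1\wedge\dots\wedge du_g$ is a nowhere vanishing section of $z^{\otimes 2}$. Since $\calB$ is simply connected, it is the square of a holomorphic section $s(z)\in z$.

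\subsection{Definition}
For $a\in V_\bR$, let $\alpha_a$ be the holomorphic $1$-form on $\calB$ whose value on $\xi\in T_z\calB=\Hom(z,V_\bR/z)$ is the derivative of $\vartheta_a(z,u)$ at $u=0$ in the direction $\xi(s(z))\in V_\bR/z\subset{\rm Lie}\,A_z$.

\subsection{Lemma}\label{transformation}
(i) {\it For $\lambda\in L$, we have $\alpha_{a+\lambda}=(-1)^{h(\lambda,\lambda)}\be(\omega(a,\lambda)/2)\,\alpha_a$.}

(ii) {\it There is a character $\kappa$ of $\Gamma$ of finite order such that $\gamma^*\alpha_{\gamma a}=\kappa(\gamma)\alpha_a$ for all $\gamma\in\Gamma$ and $a\in V_\bR$.}

(iii) {\it If $a\in V$, then $\alpha_a$ is invariant under a subgroup of finite index in $\Gamma$.}

\begin{proof}
The formula in (i) already holds for $\vartheta_a$, by \eqref{theta}.

(ii) Let $H_z(u,v)={}^tu({\rm Im}\,\tau)^{-1}\bar v$ be the Riemann form, and put
$$Q_z(u)=\frac{\pi}{2}\,{}^tu({\rm Im}\,\tau)^{-1}u,\qquad \Theta_z(u)=e^{Q_z(u)}\vartheta_0(z,u).$$
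Then $\Theta_z$ is the canonical theta function for $H_z$ and the semicharacter $(-1)^{h(\lambda,\lambda)}$, and a direct calculation gives
\begin{equation}\label{canonical}
e^{Q_z(u)}\vartheta_a(z,u)=\exp\Bigl(-\pi H_z(u,a)-\frac{\pi}{2}H_z(a,a)\Bigr)\Theta_z(u+a).
\end{equation}
The isomorphism $\gamma:A_z\to A_{\gamma z}$ preserves the Riemann form and the semicharacter. By the theta transformation formula (\cite{BL}, \S 8.6),
$$\Theta_{\gamma z}(\gamma u)=c(\gamma,z)\,\Theta_z(u),$$
where $c$ is holomorphic in $z$ and satisfies $c^8=\Delta^4$. Here $\Delta$ is defined by $\gamma^*(du_1\wedge\dots\wedge du_g)=\Delta^{-1}du_1\wedge\dots\wedge du_g$.

Since $Q_z$ vanishes to second order at $u=0$, \eqref{canonical} shows that the differential of $\vartheta_{\gamma a}(\gamma z,\gamma u)$ at $u=0$ is $c(\gamma,z)$ times that of $\vartheta_a(z,u)$. Hence $\gamma^*\alpha_{\gamma a}=\kappa(\gamma)\alpha_a$ with $\kappa(\gamma)=c\cdot\gamma^*s/s$. By \eqref{bundles}, $(\gamma^*s/s)^2=\Delta^{-1}(\det\gamma)^{-1}$. So $\kappa(\gamma)^8=(\det\gamma)^{-4}$, and $\kappa(\gamma)$ is a root of unity of bounded order, independent of $z$. It is multiplicative because both of its factors are cocycles.

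(iii) If $Na\in L$, take the elements of $\ker\kappa$ which are congruent to $1$ modulo $2N^2$.
\end{proof}

\subsection{Proposition}\label{independence}
{\it Let $R\subset V_\bR$ be a subset with dense image in $V_\bR/L$, and let $t\mapsto z(t)$ be a holomorphic embedding of a disc in $\calB$. Then the restrictions of the $\alpha_a$ $(a\in R)$ to the disc span a space of infinite dimension.}

\begin{proof}
Put $F_t(a)=\alpha_a(dz/dt)$. If the span has finite dimension, there is a non-trivial relation $\sum_j c_jF_{t_j}(a)=0$, with distinct $t_j$, which holds for all $a\in R$. By Lemma \ref{transformation} (i) and continuity it holds for all $a\in V_\bR$.

Now $F_{t_j}(a)$ is the derivative of \eqref{theta}, with $\tau=\tau_j:=\tau(z(t_j))$, in a direction $\eta_j\neq 0$. Divide the relation by $\be(a'\cdot a''/2)$ and take Fourier coefficients with respect to $a''$. We get
$$\sum_j c_j\,(x\cdot\eta_j)\,\be(\tau_j[x]/2)=0\qquad(x\in\bR^g).$$
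The $\tau_j$ are distinct. Choose $x$ so that the $\tau_j[x]$ are distinct and all $x\cdot\eta_j\neq 0$. On the line $\bR x$ we obtain a relation among the functions $r\mapsto\be(r^2\tau_j[x]/2)$. These are linearly independent, so all $c_j=0$, a contradiction.
\end{proof}

\section{Coverings of a subvariety}\label{coverings}

\subsection{Families}\label{family}
Let $Z$ be a smooth connected complex algebraic variety with universal covering $\tilde Z$. A {\it family} on $Z$ is a homomorphism $\rho:\pi_1(Z)\to\Gamma$ together with an equivariant holomorphic {\it period map} $p:\tilde Z\to\calB$. By \ref{hodge} it defines a polarized variation of Hodge structure of weight $-1$.

Let $V''\subset V$ be the $E$-subspace of vectors with finite orbit under $\pi_1(Z)$. Put
$$V'=(V'')^\perp,\qquad L'=L\cap V',\qquad L''=L\cap V''.$$
These do not change on passing to a finite \'etale covering. If $p$ is constant, the monodromy is finite and $V''=V$. In every case we denote by $Z^+\to Z$ the finite Galois covering defined by the subgroup of $\ker(\kappa\circ\rho)$ which acts trivially on $V''$.

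\subsection{Lemma}\label{irreducible}
{\it Assume that $p$ is not constant. Then $V''$ is orthogonal to every line in the image of $p$, and $V=V'\oplus V''$. Moreover $V'$ is irreducible over $E$ under every subgroup of finite index in $\pi_1(Z)$.}

\begin{proof}
We may pass to finite \'etale coverings. By the theorem of the fixed part (\cite{Sch}, 7.22), the Hodge components of a flat endomorphism of $V_\bR$ are flat. A non-zero flat section of $\Hom(z^\perp,z)$ has image $z$, and one of $\Hom(z,z^\perp)$ has kernel $z^\perp$. Either would force $p$ to be constant. So every flat endomorphism preserves $z$ and $z^\perp$, for all $z$ in the image of $p$.

By semisimplicity (\cite{Sch}, 7.25), an invariant $E$-subspace $U$ is the image of a flat $E$-linear projector. Hence either $U_\bR\subset z^\perp$ for all such $z$, or $z\subset U_\bR$ for all such $z$. Apply this to the lines in $V''$. The second case is impossible for a line, so $V''$ is orthogonal to all $z$ and is positive definite.

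For general $U$, one of $U$ and $U^\perp$ is positive definite. It has finite monodromy, and so lies in $V''$. If $U\subset V'$, this means that $U=0$ or $U=V'$.
\end{proof}

\subsection{Lemma}\label{extension}
{\it Let $\alpha$ be a holomorphic $1$-form on $\calB$ which is invariant under $\rho(\pi_1(Z))$ and under a subgroup of finite index in $\Gamma$. Then $p^*\alpha$ extends holomorphically to every smooth compactification of $Z$.}

\begin{proof}
Take a neat subgroup $\Gamma_0$ of finite index which fixes $\alpha$. The toroidal compactification of $\calB/\Gamma_0$ is smooth. Its boundary is a disjoint union of abelian varieties $C$ of dimension $n-1\geq 1$, and a neighborhood of $C$ is a disc bundle in the normal bundle $N$, which is negative (\cite{AMRT}).

Expand $\alpha$ in a Laurent series along the fibers of $N$. The term of degree $m$ is a section of $N^{-m}\otimes\Omega^1(\log C)|_C$, and there is an exact sequence
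$$0\to\Omega^1_C\to\Omega^1(\log C)|_C\to\calO_C\to 0$$
whose outer terms are trivial bundles. So the terms with $m<0$ vanish. The class of this extension is a non-zero multiple of $c_1(N)\neq 0$, so the residue of $\alpha$ vanishes too. Thus $\alpha$ is holomorphic on the compactification.

A finite \'etale covering $Z_0$ of $Z$ maps to $\calB/\Gamma_0$, and this map is algebraic by Borel's theorem \cite{Bo}. Hence $p^*\alpha$ is holomorphic on a smooth compactification of $Z_0$. Taking the trace to $Z$ gives the assertion.
\end{proof}

\subsection{}
For $v\in L'_\ell\setminus\ell L'_\ell$ and $k\geq 1$, let $Z(v,k)\to Z^+$ be the covering defined by the stabilizer of $v \bmod \ell^kL'_\ell$ in $\pi_1(Z^+)$. These are the components of the covering of $Z^+$ which parametrizes the elements of order $\ell^k$ in $L'/\ell^kL'$.

\subsection{Theorem}\label{irregularity}
{\it Assume that $p$ is not constant. For every prime $\ell$,}
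$$\lim_{k\to\infty}\ \min_v\ q(Z(v,k))=\infty.$$

\begin{proof}
The number $q(Z(v,k))$ is locally constant in $v$ and non-decreasing in $k$, and $v$ ranges over a compact set. So it suffices to show that it is unbounded for each $v$. Let $G=\rho(\pi_1(Z^+))$ and let $\Pi$ be its closure in ${\rm Aut}(L'_\ell)$. For $\sigma\in\Pi$ the coverings $Z(\sigma v,k)$ and $Z(v,k)$ are isomorphic.

First we show that, after replacing $v$ by some $\sigma v$,
\begin{equation}\label{generic}
h(v,y)\neq 0\quad\hbox{for all non-zero } y\in V'.
\end{equation}
Otherwise $\Pi$ is the union of the countably many closed sets $\{\sigma: h(\sigma v,y)=0\}$. By Baire's theorem one of them contains a coset $\Pi_0\sigma_0$ of an open subgroup. Then the $E$-subspace
$$\{y\in V' : h(\sigma\sigma_0v,y)=0 \hbox{ for all }\sigma\in\Pi_0\}$$
is non-zero and is invariant under a subgroup of finite index in $G$. By Lemma \ref{irreducible} it equals $V'$. This gives $v=0$, a contradiction.

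Next consider the subgroup
$$R=\{\ell^{-j}x+y\ :\ j\geq 0,\ x\in L'\cap(\calO_\ell v+\ell^jL'_\ell),\ y\in V''\}$$
of $V$. The characters of $V_\bR/L$ are the functions $\be(\omega(\,\cdot\,,\mu))$ with $\mu\in L$. If such a character is trivial on $R$, then $\mu\in V'$, and $\omega(cv,\mu)\in\ell^j\bZ_\ell$ for all $j$ and all $c\in\calO_\ell$. Hence $h(v,\mu)=0$, and $\mu=0$ by \eqref{generic}. Therefore $R$ has dense image in $V_\bR/L$.

Finally let $a=\ell^{-j}x+y\in R$ and $k\geq 2j$. We claim that $\alpha_a$ is invariant under every $\gamma\in G$ which fixes $v \bmod \ell^k$. Changing $a$ by an element of $L'$ multiplies $\alpha_a$ by a non-zero constant, so we may assume that $x\in\calO_\ell v+\ell^kL'_\ell$. Then $\gamma x-x=\ell^kx_1$ with $x_1\in L'$, and $\gamma y=y$. Hence
$$\lambda:=\gamma a-a=\ell^{k-j}x_1\in L',\qquad h(a,\lambda)=\ell^{k-2j}h(x,x_1)\in\calO.$$
Since $\gamma$ is unitary, $h(\lambda,\lambda)=-\Tr\,h(a,\lambda)$. By \eqref{parity} this is congruent to $\omega(a,\lambda)$ modulo $2$. So $\alpha_{\gamma a}=\alpha_a$ by Lemma \ref{transformation} (i). As $\kappa(\gamma)=1$, Lemma \ref{transformation} (ii) proves the claim.

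By Lemma \ref{transformation} (iii) and Lemma \ref{extension}, each $p^*\alpha_a$ with $a\in R$ is thus holomorphic on a smooth compactification of $Z(v,k)$ for all large $k$. By Proposition \ref{independence} these forms span a space of infinite dimension.
\end{proof}

\section{Rational points}\label{rational}

\subsection{}\label{overK}
Fix $\ell$, and let $Z$ be smooth and geometrically connected over a number field $K$. A {\it family over $K$} is a family on $Z_\bC$ together with a continuous $\calO$-linear action of $\pi_1^{\rm \acute et}(Z)$ on $L_\ell$ which extends $\rho$. This action preserves $L''_\ell$ and $L'_\ell$. Indeed $V''_\ell$ is the space of invariants, and $V'_\ell$ is the span of the $(\gamma-1)V_\ell$, for every sufficiently small open subgroup of the geometric fundamental group.

Each $b\in Z(K)$ gives an action of $\Gal(\bar K/K)$ on $L_\ell$. Let $S$ be a finite set of places containing those above $\ell$ and $\infty$. We call $b$ {\it $S$-semistable} if the inertia groups at all places outside $S$ act unipotently. This property is preserved when $K$ and $S$ are enlarged.

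\subsection{Lemma}\label{lifting}
{\it There is a number field $K^+$ over which $Z^+$ is defined and over which all $S$-semistable points of $Z(K)$ lift to $Z^+$. In particular, the representations of $\Gal(\bar K/K^+)$ on $L''_\ell$ at these points are all isomorphic, by parallel transport.}

\begin{proof}
After enlarging $K$, there is a geometrically connected Galois \'etale covering of $Z$, with group $G$, which dominates $Z^+$ and trivializes $L/\ell^{2n+3}L$. Choose a smooth compactification of $Z$ with simple normal crossing boundary. After enlarging $S$, these data extend over the $S$-integers, the boundary has relative normal crossings, and $|G|$ is invertible.

Let $b$ be $S$-semistable and let $w\notin S$. Let $t_1,\dots,t_r$ be local equations of the boundary components through the reduction of $b$ at $w$, and put $m_i=w(t_i(b))$. If $r=0$ the fiber over $b$ is unramified at $w$, so assume that $r>0$. By Abhyankar's lemma (\cite{SGA1}, XIII, \S 5), the covering is split over the strict henselization by adjoining $|G|$-th roots of the $t_i$. So it is given there by a homomorphism $\mu_{|G|}^r\to G$. The image of inertia at $w$ is generated by the image of $(\zeta^{m_1},\dots,\zeta^{m_r})$, where $\zeta$ is a primitive root of unity.

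The stratum $t_1=\dots=t_r=0$ is smooth over the $S$-integers. Hence the same homomorphism describes the covering near a complex point of this stratum. It follows that, up to conjugacy, the image of inertia is generated by the image of the loop $\delta\in\pi_1(Z_\bC)$ around a punctured disc on which $t_i=t^{m_i}$.

Put $\gamma=\rho(\delta)$. By the monodromy theorem (\cite{Sch}, 6.1), $(\gamma^e-1)^2=0$ for some $e\geq 1$. By semistability, $(\gamma-1)^{2n+2}\equiv 0 \pmod{\ell^{2n+3}}$. If $\zeta_0\neq 1$ is a root of unity, then $(\zeta_0-1)^{2n+2}$ is not divisible by $\ell^{2n+3}$. Hence $\gamma$ is unipotent and $(\gamma-1)^2=0$. So $\gamma$ acts trivially on $V''$, and $\kappa(\gamma)=1$ by Lemma \ref{transvection}.

Thus the fiber of $Z^+$ over $b$ is unramified outside $S$, and the first assertion follows from the Hermite--Minkowski theorem. The second holds because $L''_\ell$ is geometrically constant on $Z^+$.
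\end{proof}

\subsection{Theorem}\label{nondense}
{\it Assume that $p$ is not constant. There is an integer $k$ with the following property. For every number field $K'\supset K$ and every $S$, the $S$-semistable points of $Z(K')$ at which $L'/\ell^kL'$ has a Galois invariant element of order $\ell^k$ are not Zariski dense in $Z$. If $Z^+=Z$, the word ``$S$-semistable'' may be omitted.}

\begin{proof}
By Theorem \ref{irregularity}, choose $k$ with $q(Z(v,k))>\dim Z$ for all $v$. By Lemma \ref{lifting}, or trivially if $Z^+=Z$, the points in question lift to the finitely many varieties $Z(v,k)$ over one number field. The Albanese map of a smooth compactification of $Z(v,k)$ is not dominant. By Faltings' theorem \cite{F2} (see \cite{DR1}, Corollary 4.2), such a variety has no Zariski dense set of points over any number field.
\end{proof}

\subsection{Special vectors}\label{special}
For $b\in Z(K)$, let $M_b\subset L$ be the lattice of vectors orthogonal to the period line of $b$. It is non-zero exactly when the period lies on a Heegner divisor. Let $\Sigma\subset Z(K)$ be a set of $S$-semistable points. Suppose that we are given number fields $K_k\supset K$ $(k\geq 1)$ such that
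\begin{equation}\label{star}
\Gal(\bar K/K_k)\hbox{ fixes the image of $M_b$ in $L/\ell^kL$, for all } b\in\Sigma.
\end{equation}

\subsection{Proposition}\label{strata}
{\it The set $\Sigma$ is a finite union of subsets $\Sigma_Y\subset Y(K)$, where each $Y\subset Z$ is a smooth geometrically connected locally closed subvariety satisfying one of the following conditions.}

(a) {\it The period map is constant on $Y$.}

(b) {\it The period map is not constant on $Y$. Let $L'$, $L''$ be the lattices defined by the family on $Y$. There is an integer $k$ such that, for all $b\in\Sigma_Y$, we have $M_b=L''$, and $\Gal(\bar K/K_k)$ fixes no element of order $\ell^k$ in $L'/\ell^kL'$.}

\begin{proof}
We use Noetherian induction on the Zariski closure of $\Sigma$. Let $Y$ be the smooth locus of one of its irreducible components. It is geometrically connected, as it has a $K$-point. Suppose that (a) fails, and take $k$ as in Theorem \ref{nondense}. With $K'=K_k$, that theorem gives the last condition in (b) outside a proper closed subset of $Y$.

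By Lemma \ref{irreducible}, $L''\subset M_b$ and $V=V'\oplus V''$. If $M_b\neq L''$, then $M_b$ contains a vector of $L'\setminus\ell L'$. By \eqref{star} this vector gives an invariant element of order $\ell^k$. So $M_b=L''$ outside the same closed subset. The remaining points of $\Sigma$ have a smaller closure.
\end{proof}

\section{Abelian varieties}

\subsection{}
Let $K\supset E$ be a number field. We say that a principally polarized abelian variety $A$ over $K$, of dimension $n+1$, has {\it type $(n,1)$} if it is given with an action of $\calO$ over $K$ such that the Rosati involution induces complex conjugation and ${\rm Lie}\,A$ has signature $(n,1)$. Then $L=H_1(A_\bC,\bZ)$ is a lattice as in \ref{lattice}. Let $E_0$ be the elliptic curve $\bC/\calO$. The lattice $M$ of special vectors of $A$ is $\Hom_\calO(E_0,A_{\bar K})$.

\subsection{Theorem}\label{abelian}
{\it Let $S$ be a finite set of places of $K$ and let $\ell$ be a prime. Let $A$ range over the abelian varieties of type $(n,1)$ over $K$ which have semistable reduction outside $S$.}

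(i) {\it Up to isomorphism there are only finitely many pairs $M\subset L$, and only finitely many rings $\End(A_{\bar K})$.}

(ii) {\it The order of $A(K)[\ell^\infty]$ is bounded.}

(iii) {\it Suppose that $A_{\bar K}$ has no non-zero abelian subvariety of CM type. Then the Galois stable subgroups $\calO P\subset A(\bar K)$, with $P$ of $\ell$-power order, have bounded order.}

\begin{proof}
Enlarge $K$ and $S$ so that $E_0$ and its endomorphisms are defined over $K$, the curve $E_0$ has good reduction outside $S$, and $S$ contains the places above $\ell$ and $\infty$. All the $A$ are fibers, at $K$-points, of one abelian scheme of type $(n,1)$ over a $K$-scheme of finite type (\cite{MFK}, Chapter 7). After stratifying the base we have finitely many families over $K$ in the sense of \ref{overK}. The points in question are $S$-semistable (\cite{SGA7}, IX, 3.5).

The Galois group acts on $M=\Hom_\calO(E_0,A_{\bar K})$ through a finite group whose order is bounded in terms of $n$. Inertia outside $S$ acts unipotently, and hence trivially. By the Hermite--Minkowski theorem, all these homomorphisms are defined over one number field. Adjoining $E_0[\ell^k]$ gives a field $K_k$ satisfying \eqref{star}. We also adjoin to $K_k$ the fields cut out by the finitely many characters
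\begin{equation}\label{characters}
\Gal(\bar K/K)\to(\calO/\fl^{2k})^*\qquad(\fl\mid\ell)
\end{equation}
which are unramified outside $S$. It is now enough to treat one set $\Sigma_Y$ of Proposition \ref{strata}.

(i) In both cases (a) and (b), the pair $M\subset L$ is the same at all points of $\Sigma_Y$. Only finitely many $A$ have good reduction outside $S$ (\cite{F1}). So it remains to show that the pair determines $\End(A_{\bar K})$ when $A$ has bad semistable reduction at some place.

Let $A'$ and $A''$ be the abelian subvarieties corresponding to $M^\perp$ and $M$. Then $A''$ is isogenous to a power of $E_0$, and $\End(A'')\otimes\bQ=\End_E(M\otimes\bQ)$. In any orthogonal $\calO$-stable decomposition of $A'$, one factor is orthogonal to the period line, and is therefore zero. So $A'$ is isotypic, and the centralizer of $E$ in $\mathcal{D}=\End(A')\otimes\bQ$ is a division algebra.

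This centralizer acts on the rational character group of the toric part of the reduction of $A'$. The latter is an $E$-vector space of dimension $r\geq 1$, and it contributes a piece of signature $(r,r)$ to the Lie algebra. Hence $r=1$ and the centralizer is $E$. Therefore $\mathcal{D}$ is either $E$ or a quaternion algebra over $\bQ$.

In the second case an element of $\mathcal{D}$ interchanges the two eigenspaces of ${\rm Lie}\,A'$, so $\dim A'=2$. Conversely, if $\dim A'=2$, the complex structure lies in $SU(M^\perp_\bR)$. Then $\mathcal{D}$ is the commutant of $SU(M^\perp)$, which is a quaternion algebra. Finally $\Hom(A',A'')=0$, since $A'$ is isotypic and does not have potentially good reduction. Thus $\End(A_{\bar K})$ is the set of elements of $\mathcal{D}\times\End_E(M\otimes\bQ)$ which preserve $L$. It depends only on the pair $M\subset L$.

(ii) Choose $c$ with $\ell^cL_\ell\subset L'_\ell\oplus L''_\ell$. Multiplication by $\ell^c$ gives a Galois equivariant map
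$$A[\ell^\infty]=V_\ell/L_\ell\longrightarrow V'_\ell/L'_\ell\ \oplus\ V''_\ell/L''_\ell$$
whose kernel is killed by $\ell^c$. The first summand is zero in case (a), and its invariants are killed by $\ell^{k-1}$ in case (b). By Lemma \ref{lifting}, the invariants of the second summand over $K^+$ do not depend on the point. They are finite, as they form a subgroup of $A(K^+)_{\rm tors}$.

(iii) In case (b) we may assume that $L''=M=0$. Write $\calO P\cong\calO/\fa$ and suppose that $\fl^{4k}$ divides $\fa$ for some $\fl\mid\ell$. An inertia element $\sigma$ outside $S$ satisfies $(\sigma-1)^2=0$ on the Tate module (\cite{SGA7}, IX, 3.5). So it acts on $\calO P$ by an element congruent to $1$ modulo $\fl^{2k}$. Hence the Galois group acts on the $\fl^{2k}$-torsion of $\calO P$ by one of the characters \eqref{characters}. This gives a point of order $\ell^k$ over $K_k$, contrary to (b).

In case (a), all the $A$ have isomorphic Tate modules over $K^+$, by Lemma \ref{lifting}. If the orders were unbounded, compactness would give a Galois stable line in $V\otimes_EE_\fl$ for some $\fl\mid\ell$. Let $B$ be a simple factor of $A_{\bar K}$ whose endomorphism algebra has degree $d$ over a center of degree $e$. By \cite{F1}, over a large number field every irreducible constituent of $V_\ell(B)\otimes\bar\bQ_\ell$ has dimension $2\dim B/de$. This equals $1$ only if $B$ has CM type, which is excluded.
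\end{proof}

\subsection{Theorem}\label{noreduction}
{\it Consider an abelian scheme of type $(n,1)$ over a smooth geometrically connected $K$-variety $Z$. Assume that $\kappa$ is trivial on its monodromy group. Then the order of $A_b(K)[\ell^\infty]$ is bounded as $b$ ranges over all points of $Z(K)$ with $M_b=0$. In particular it is bounded for the geometrically simple fibers.}

\begin{proof}
We use Noetherian induction as in Proposition \ref{strata}. If the period map is not constant on $Y$, then $V''=0$ because $L''\subset M_b$. So $Y^+=Y$, and Theorem \ref{nondense} applies with no condition on reduction.

If the period map is constant on $Y$, every point lifts to $Y^+$ over a field of bounded degree. Over that field the Tate module of the fiber is the Tate module of one fixed abelian variety. By Northcott's theorem, this abelian variety has only finitely many torsion points of bounded degree.
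\end{proof}

\subsection{Example: cubic surfaces}\label{cubic}
Fix four points of ${\bf P}^2$ in general position, and let $Z\subset{\bf P}^2\times{\bf P}^2$ parametrize two more. After shrinking $Z$, choose equations $F_b$ for the corresponding smooth cubic surfaces. By \cite{ACT}, the intermediate Jacobians of the threefolds $w^3=F_b$ have type $(4,1)$ over $\bQ(\sqrt{-3})$, with $h={\rm diag}(1,1,1,1,-1)$, and the period map is generically finite.

We compute $\kappa$ on a scalar $\zeta\in\mu_6$ at the last coordinate line $z$. There $\Theta_z$ is a product of five odd elliptic theta functions, and $\zeta$ acts on the Lie algebra by $(\zeta,\zeta,\zeta,\zeta,\zeta^{-1})$. So $c=\zeta^3$ and $\gamma^*s/s=\zeta^{-1}$, and hence $\kappa(\zeta)=\zeta^2$.

The group $\pi_1(Z)$ is generated by meridians. At a general point of a boundary divisor the surface has at most one node. Since the family is marked, a meridian acts as a scalar times an even power of a complex reflection of order 6 (\cite{ACT}). Therefore $\kappa\circ\rho$ takes values in $\mu_3$, and it can be removed by twisting with a character $\pi_1(Z)\to\mu_3$.

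Such a twist replaces $F_b$ by $\phi(b)F_b$, for a rational function $\phi$ defined over a number field $K_0$. Theorem \ref{noreduction} now gives, for every $K\supset K_0$ and every $\ell$, a uniform bound for the $K$-rational $\ell$-primary torsion of the geometrically simple intermediate Jacobians of $w^3=\phi(b)F_b$. Here $b$ ranges over the $K$-points of an open subset of ${\bf P}^2\times{\bf P}^2$.

\section{$K3$ surfaces}

\subsection{}\label{K3setup}
Let $\calX\to Z$ be a smooth projective family of $K3$ surfaces over a variety defined over a number field $K$. Suppose that it has a fiberwise non-symplectic automorphism $\sigma$ of order 3. Let $L$ be the orthogonal complement of the invariant lattice in $H^2(X,\bZ)$. We assume that
$${\rm rank}\,L=2n+2,\qquad |L^*/L|=3^{n+1},\qquad n\geq 2.$$
By the classification in \cite{AS} this occurs for $2\leq n\leq 6$. The case $n=4$ is the family attached to cubic surfaces in \cite{DGK}.

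Through $\sigma^*$, the lattice $L$ is a module over the ring $\calO$ of Eisenstein integers. Let $h$ be the hermitian form whose trace is the negative of the intersection form. It has signature $(n,1)$. Since $\sigma^*$ acts trivially on $L^*/L$, we have $L^*\subset L/\sqrt{-3}$, and equality holds by our assumption. This says that $h$ is self-dual. As in \cite{DGK}, the holomorphic $2$-form defines a period map to $\calB$. After stratifying $Z$, the action on $H^2(X_{\bar K},\bZ_\ell(1))$ gives families over $K$ in the sense of \ref{overK}.

\subsection{Theorem}\label{K3}
{\it Let $S$ be a finite set of places and let $\ell$ be a prime. Let $X$ range over the fibers at points of $Z(K)$ such that inertia outside $S$ acts unipotently on $H^2(X_{\bar K},\bQ_\ell)$. This includes the fibers with semistable reduction outside $S$, if $S$ contains the places above $\ell$.}

(i) {\it Up to isometry there are only finitely many lattices $\NS(X_{\bar K})$.}

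(ii) {\it The order of $\Br(X_{\bar K})^{\Gal(\bar K/K)}[\ell^\infty]$ is bounded.}

\begin{proof}
Enlarge $S$ by the places above $\ell$ and $\infty$. The lattice $\NS(X_{\bar K})$ is the primitive closure of the sum of the invariant lattice and $M_b$. The Galois group acts on it through a finite group of bounded order, and inertia outside $S$ acts trivially. By the Hermite--Minkowski theorem, \eqref{star} holds with one field $K_k$ for all $k$. So we may consider one set $\Sigma_Y$ of Proposition \ref{strata}. On it $M_b$ is the fiber of a fixed local subsystem, which proves (i).

Let $T=L\cap M_b^\perp$ be the transcendental lattice. The Kummer sequence gives an isomorphism of Galois modules
$$\Br(X_{\bar K})[\ell^\infty]\cong (T_\ell\otimes\bQ)/T_\ell^*.$$
In case (b) we have $T=L'$. Choose $c$ with $\ell^cT_\ell^*\subset T_\ell$. Multiplication by $\ell^c$ maps this module to $V'_\ell/L'_\ell$, with kernel killed by $\ell^c$. So its invariants are killed by $\ell^{k+c}$. In case (a), Lemma \ref{lifting} shows that the module does not depend on $b$ over $K^+$. Its invariants over $K^+$ are finite by the theorem of Skorobogatov and Zarhin \cite{SZ}.
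\end{proof}

\subsection{Remark}\label{limits}
Semistability is needed to lift points to the covering $Z^+$ and to make the special vectors rational over a fixed field. Self-duality and the oddness of $D$ provide a theta function which is invariant up to a character, and they give Lemma \ref{transvection}. The hermitian lattice of 8 points in \cite{Kon} is defined over the Gaussian integers and is not self-dual, so our proof does not apply to it. We do not know how to treat that family, or how to make the bounds depend only on the degree of $K$. The bounds are not effective, because they rest on \cite{F2}.

\begin{thebibliography}{AMRT}

\bibitem[ACT]{ACT} D.\ Allcock, J.\ Carlson, D.\ Toledo, {\it The complex hyperbolic geometry of the moduli space of cubic surfaces}, J. Algebraic Geom., {\bf 11} (2002), 659--724.

\bibitem[AF]{AF} D.\ Allcock, E.\ Freitag, {\it Cubic surfaces and Borcherds products}, Comment. Math. Helv., {\bf 77} (2002), 270--296.

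\bibitem[AS]{AS} M.\ Artebani, A.\ Sarti, {\it Non-symplectic automorphisms of order $3$ on $K3$ surfaces}, Math. Ann., {\bf 342} (2008), 903--921.

\bibitem[AMRT]{AMRT} A.\ Ash, D.\ Mumford, M.\ Rapoport, Y.-S.\ Tai, {\it Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge, 2010.

\bibitem[BL]{BL} C.\ Birkenhake, H.\ Lange, {\it Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem[Bo]{Bo} A.\ Borel, {\it Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem}, J. Diff. Geometry, {\bf 6} (1972), 543--560.

\bibitem[CC]{CC} A.\ Cadoret, F.\ Charles, {\it A remark on uniform boundedness for Brauer groups}, Algebr. Geom., {\bf 7} (2020), 512--522.

\bibitem[CT]{CT} A.\ Cadoret, A.\ Tamagawa, {\it Uniform boundedness of $p$-primary torsion of abelian schemes}, Invent. Math., {\bf 188} (2012), 83--125.

\bibitem[DR1]{DR1} M.\ Dimitrov, D.\ Ramakrishnan, {\it Arithmetic quotients of the complex ball and a conjecture of Lang}, Doc. Math., {\bf 20} (2015), 1185--1205.

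\bibitem[DR2]{DR2} M.\ Dimitrov, D.\ Ramakrishnan, {\it Uniform irreducibility of Galois action on the $\ell$-primary part of abelian $3$-folds of Picard type}, arXiv:2511.04609.

\bibitem[DGK]{DGK} I.\ Dolgachev, B.\ van Geemen, S.\ Kond\=o, {\it A complex ball uniformization of the moduli space of cubic surfaces via periods of $K3$ surfaces}, J. reine angew. Math., {\bf 588} (2005), 99--148.

\bibitem[F1]{F1} G.\ Faltings, {\it Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math., {\bf 73} (1983), 349--366.

\bibitem[F2]{F2} G.\ Faltings, {\it The general case of S. Lang's conjecture}, in ``Barsotti Symposium in Algebraic Geometry'', Academic Press (1994), 175--182.

\bibitem[Ka]{Ka} D.\ Kazhdan, {\it Some applications of the Weil representation}, J. Analyse Math., {\bf 32} (1977), 235--248.

\bibitem[Kon]{Kon} S.\ Kond\=o, {\it The moduli space of $8$ points on ${\bf P}^1$ and automorphic forms}, in ``Algebraic geometry'', Contemp. Math., {\bf 422} (2007), 89--106.

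\bibitem[Man]{Man} Yu.\ I.\ Manin, {\it The $p$-torsion of elliptic curves is uniformly bounded}, Izv. Akad. Nauk SSSR Ser. Mat., {\bf 33} (1969), 459--465.

\bibitem[MT]{MT} K.\ Matsumoto, T.\ Terasoma, {\it Theta constants associated to coverings of ${\bf P}^1$ branching at $8$ points}, Compositio Math., {\bf 140} (2004), 1277--1301.

\bibitem[MFK]{MFK} D.\ Mumford, J.\ Fogarty, F.\ Kirwan, {\it Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem[OS]{OS} M.\ Orr, A.\ N.\ Skorobogatov, {\it Finiteness theorems for $K3$ surfaces and abelian varieties of CM type}, Compositio Math., {\bf 154} (2018), 1571--1592.

\bibitem[OSZ]{OSZ} M.\ Orr, A.\ N.\ Skorobogatov, Yu.\ G.\ Zarhin, {\it On uniformity conjectures for abelian varieties and $K3$ surfaces}, Amer. J. Math., {\bf 143} (2021), 1665--1702.

\bibitem[Sch]{Sch} W.\ Schmid, {\it Variation of Hodge structure: the singularities of the period mapping}, Invent. Math., {\bf 22} (1973), 211--319.

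\bibitem[SGA1]{SGA1} A.\ Grothendieck, {\it Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math., {\bf 224}, Springer, 1971.

\bibitem[SGA7]{SGA7} A.\ Grothendieck, {\it Groupes de monodromie en g\'eom\'etrie alg\'ebrique} I, Lecture Notes in Math., {\bf 288}, Springer, 1972.

\bibitem[Sha]{Sha} I.\ R.\ Shafarevich, {\it On the arithmetic of singular $K3$-surfaces}, in ``Algebra and analysis (Kazan, 1994)'', de Gruyter (1996), 103--108.

\bibitem[Shi]{Shi} G.\ Shimura, {\it Automorphic forms and the periods of abelian varieties}, J. Math. Soc. Japan, {\bf 31} (1979), 561--592.

\bibitem[SZ]{SZ} A.\ N.\ Skorobogatov, Yu.\ G.\ Zarhin, {\it A finiteness theorem for the Brauer group of abelian varieties and $K3$ surfaces}, J. Algebraic Geom., {\bf 17} (2008), 481--502.

\bibitem[VA]{VA} A.\ V\'arilly-Alvarado, {\it Arithmetic of $K3$ surfaces}, in ``Geometry over nonclosed fields'', Springer (2017), 197--248.

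\end{thebibliography}
\end{document}
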